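\documentclass[amsmath,amssymb,aps,prl,onecolumn]{revtex4-1}
\usepackage{physics}

\begin{document}

\title{The exact gap of integrable Haagerup--Izumi spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corcoran and de Leeuw found an integrable Hamiltonian on the Haagerup anyonic chain which is not of Temperley--Lieb type, and proposed on numerical grounds that it flows to a CFT with $c\sim3/2$. We show that this model has a gap. We first extend it to an integrable chain for every Haagerup--Izumi fusion ring, with an $R$-matrix of difference form. For fixed boundary labels and every even length, we then prove that the two lowest energy levels of these chains are, after an explicit rescaling and shift, those of the quantum group invariant XXZ chain in its massive regime. The gap is bounded below, and the entanglement entropy bounded above, uniformly in the length. In the Haagerup case the XXZ Bethe ansatz gives a limiting gap of $2.35\times10^{-3}$ and a crossover length of about $2300$ sites.
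\end{abstract}

\maketitle

\section{Introduction}

Fusion categories describe the finite non-invertible symmetries of one-dimensional quantum systems, and anyonic chains are the standard way to put them on a lattice \cite{golden,AFM}. The prototype is the golden chain. Its Hamiltonian is a sum of Temperley--Lieb (TL) generators, which makes it integrable and identifies its continuum limit.

Much less is known about chains based on the Haagerup category $H_3$. A Haagerup symmetric chain and a related 2d lattice model appear to be critical with $c\approx2$ \cite{Huang,Vanhove}, but the evidence is numerical. An integrable critical chain on the same Hilbert space would be valuable, because its continuum limit could be computed.

Corcoran and de Leeuw \cite{CdL} found two integrable Hamiltonians on this space. Their model 1 is a TL chain with the full topological symmetry, while their model 2 keeps only the invertible part of the symmetry. From DMRG on periodic chains of up to 60 sites they suggested that both are gapless, and that model 2 is a CFT with $c\sim3/2$. Blakeney et al.\ \cite{TLfusion} later used the TL algebra to argue that model 1 is gapped; see \cite{review} for a recent survey. That argument does not reach model 2, whose Hamiltonian density has four distinct eigenvalues and so is not a TL generator. As far as we know, neither its low-lying spectrum nor its phase has been determined analytically.

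In this letter we determine the ground state energy and the gap of model 2 with fixed boundary labels, together with those of an infinite family of integrable chains containing it. We show that two TL modules are hidden inside the Hilbert space, and that they appear once spectral parameters are attached to the chain. A percolation argument shows that no other state lies below the first excited level of these modules. The gap is then exactly that of a massive XXZ chain.

Several ingredients come from earlier work. Away from the invertible labels, our $R$-matrix has the form of Di Francesco's Fuss--Catalan solution \cite{DF}. That solution is closely related to the non-intersecting string model \cite{PerkWu}, for which Bethe equations of XXZ type were obtained in \cite{dVG}. Generating link states with Demazure--Lusztig operators is a technique from the study of the $q$KZ equation \cite{qKZ}. The loop representation of TL chains is taken from \cite{AN,ADW}, and the positivity of the gap rests on a theorem of Duminil-Copin, Li and Manolescu \cite{DLM}.

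\section{Haagerup--Izumi Hilbert space}

Let $G$ be an abelian group of order $n\geq2$. The Haagerup--Izumi fusion ring has invertible objects $g$ and non-invertible objects $g\rho$, for $g\in G$, with
\begin{equation}
\rho\times\rho=1+\sum_{g\in G}g\rho .
\end{equation}
The Haagerup case is $G=\mathbb Z_3$. A basis state of the chain is a sequence of labels in which $x_{i+1}$ occurs in $x_i\times\rho$. Thus any two non-invertible labels may be neighbours, and the only neighbour allowed to $g$ is $g\rho$. We use nothing beyond this adjacency rule.

We take $L=2N$, fix $x_0=x_L=\rho$, and write $V_N$ for the span of the allowed states $\ket{x_0x_1\cdots x_L}$. Joining two states at their common label $\rho$ gives an isometry $V_a\otimes V_b\to V_{a+b}$, which we write as $\alpha\otimes\beta$. A vector $\alpha\in V_1$ has $n+1$ components $\alpha_b$, one for each state $\ket{\rho\,b\,\rho}$.

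\section{Hamiltonian and spectrum}

Define $q>1$, $Q$ and $w$ by
\begin{equation}\label{eq:q}
q^2=(n-1)(q+1),\qquad Q=q+1,\qquad w=q/Q .
\end{equation}
The first equation is equivalent to $n+w=Q$. To each label $a$ we attach a vector of squared norm $Q$ supported on its neighbours,
\begin{equation}
\ket{v^{g\rho}}=\sqrt w\,\ket g+\sum_{h\in G}\ket{h\rho},\qquad \ket{v^{g}}=\sqrt Q\,\ket{g\rho}.
\end{equation}
We write $v$ for $v^\rho$, regarded as an element of $V_1$. Let $J_i$ act on $x_i$ as $\ket{v^a}\!\bra{v^a}$ if $x_{i-1}=x_{i+1}=a$, and as zero if $x_{i-1}\neq x_{i+1}$. Let $P_i$ project onto the states in which $x_{i-1}$ and $x_{i+1}$ are equal and non-invertible. Our Hamiltonian is
\begin{equation}\label{eq:H}
H=-\sum_{i=1}^{L-1}h_i,\qquad h_i=J_i+(q-1)P_i .
\end{equation}

For $n=3$ we have $q=2\gamma$ and $w=1/\gamma$, where $\gamma=(1+\sqrt3)/2$. Between equal non-invertible neighbours, $h_i$ then has off-diagonal entries $\gamma^{-1/2}$ and $1$, and diagonal entries $1+2/\gamma$ and $2\gamma$. Between equal invertible neighbours it equals $1+2\gamma$. This is the density of model 2 in \cite{CdL}.

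We compare $H$ with the TL chain
\begin{equation}
H_{\rm TL}=-\sum_{i=1}^{L-1}e_i,\qquad e_i^2=\delta e_i,\qquad e_ie_{i\pm1}e_i=e_i,\qquad \delta=\sqrt q+\frac1{\sqrt q}>2 .
\end{equation}
Let $W_j$ be the module spanned by link patterns on $L$ points with $2j$ defects. It is irreducible for $\delta>2$ \cite{RSA}, and it is the space of spin-$j$ multiplets of the quantum group invariant XXZ chain with anisotropy $\delta/2$ \cite{PS}. Let $\epsilon_j$ be the lowest eigenvalue of $H_{\rm TL}$ on $W_j$, and put
\begin{equation}\label{eq:Ej}
E_j=\sqrt q\,\epsilon_j-(q-1)N .
\end{equation}

\paragraph{Main result.} For every $n\geq2$ and $N\geq1$:
\begin{enumerate}
\item[(i)] each eigenvalue $\epsilon$ of $H_{\rm TL}$ on $W_0$ or $W_1$ gives an eigenvalue $\sqrt q\,\epsilon-(q-1)N$ of $H$;
\item[(ii)] $E_0$ is the non-degenerate ground state energy of $H$, and $E_1$ is the next level;
\item[(iii)] $E_1-E_0\geq\kappa$, where $\kappa>0$ depends only on $n$.
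\end{enumerate}
The proof occupies the next four sections.

\section{$R$-matrix and Yang--Baxter}

Define the symmetric matrices
\begin{equation}\label{eq:R}
\check R_i(y)=y^{P_i}\big(1+f(y)J_i\big),\qquad f(y)=\frac{y-1}{q-y}.
\end{equation}
They satisfy $\check R_i(1)=1$, $\check R_i'(1)=h_i/(q-1)$ and $\check R_i(y)\check R_i(1/y)=1$. We claim that
\begin{equation}\label{eq:YBE}
\check R_i(z)\check R_{i+1}(zy)\check R_i(y)=\check R_{i+1}(y)\check R_i(zy)\check R_{i+1}(z).
\end{equation}
Fix $x_{i-1}=a$ and $x_{i+2}=d$. Both sides are the identity except on the two families of states $\ket{a\,b\,a\,d}$ and $\ket{a\,d\,c\,d}$. These exist only if $a$ and $d$ are adjacent, and they share the state $\ket0=\ket{a\,d\,a\,d}$.

\paragraph{One invertible label.} Suppose that $d$ is invertible; the other case is the mirror image. Then only the first family is present. On it $P_i=1$ and $P_{i+1}=0$, so the powers of $y$ and $z$ cancel. Moreover $J_{i+1}=Q\ket0\!\bra0$ and $\bra0J_i\ket0=w$. Since $wQ=q$, we get $J_iJ_{i+1}J_i=qJ_i$ and $J_{i+1}J_iJ_{i+1}=qJ_{i+1}$. Equation \eqref{eq:YBE} reduces to the identity
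\begin{equation}
f(z)+f(y)+Qf(z)f(y)=f(zy)\big(1-qf(z)f(y)\big).
\end{equation}

\paragraph{Two non-invertible labels.} Define unit vectors $\ket\pm$ by $J_i\ket0=\ket0+\sqrt q\ket-$ and $J_{i+1}\ket0=\ket0+\sqrt q\ket+$. On vectors of the first family orthogonal to $\ket0$ and $\ket-$ we have $\check R_i(y)=y$ and $\check R_{i+1}(y)=1$, so \eqref{eq:YBE} holds there. The second family is treated in the same way. In the basis $\ket-,\ket0,\ket+$,
\begin{equation}
\frac{q-y}{y}\,\check R_i(y)=\begin{pmatrix}(q-1)y&\sqrt q\,(y-1)&0\\ \sqrt q\,(y-1)&q-1&0\\0&0&(q-y)/y\end{pmatrix},
\end{equation}
and $\check R_{i+1}$ is obtained by reversing the order of the basis. The right side of \eqref{eq:YBE} is therefore the reflection of the left side in the antidiagonal. This leaves three conditions, namely the identities
\begin{align}
(q-1)(q-zy)+q(z-1)(y-1)&=(q-z)(q-y),\\
(q-zy)(y-1)+(q-1)(z-1)y&=(zy-1)(q-y),
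\end{align}
and the second of these with $y\leftrightarrow z$. This proves \eqref{eq:YBE}.

The matrix elements of \eqref{eq:R} are thus Yang--Baxter face weights, and their commuting transfer matrices \cite{Baxter} make the periodic version of \eqref{eq:H} integrable for every $n$. The two cases above are the TL and Fuss--Catalan solutions, and \eqref{eq:q} is the condition which allows them to coexist.

\section{Temperley--Lieb states}

Consider $V_N$-valued Laurent polynomials $F(y_1,\dots,y_L)$, where $y_i$ belongs to the step from $x_{i-1}$ to $x_i$. Let $\sigma_i$ exchange $y_i$ and $y_{i+1}$, and define
\begin{equation}\label{eq:U}
s_i=\check R_i(y_{i+1}/y_i)\,\sigma_i,\qquad U_i=\frac{1}{f(y_{i+1}/y_i)}\,(s_i-1).
\end{equation}
The operator $U_i$ preserves Laurent polynomials, because the zero of $1/f$ cancels the pole of $\check R_i$, and $s_iF=F$ at $y_i=y_{i+1}$. It commutes with scalar functions symmetric in $y_i,y_{i+1}$.

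By unitarity and \eqref{eq:YBE}, the $s_i$ satisfy the relations of the symmetric group. They also move past scalar functions exactly as the $\sigma_i$ do. Hence the $q-U_i$ obey the same relations as the usual Demazure--Lusztig operators \cite{Lusztig}. These are the Hecke relations
\begin{equation}\label{eq:Hecke}
U_i^2=QU_i,\qquad U_iU_{i+1}U_i-qU_i=U_{i+1}U_iU_{i+1}-qU_{i+1},\qquad [U_i,U_k]=0\quad(|i-k|>1).
\end{equation}

\paragraph{Embedding.} Setting $U_i=\sqrt q\,e_i$ makes $W_j$ a two-row Specht module of the algebra \eqref{eq:Hecke}. For $j=0,1$ it is generated by the pattern $\pi_j$ consisting of $N-j$ adjacent cups followed by $2j$ defects. Its defining relations are the column and Garnir relations \cite{Specht}, which here read
\begin{equation}\label{eq:Garnir}
\begin{aligned}
U_{2k-1}\pi_j&=Q\pi_j\quad(k\leq N-j),&\qquad U_{L-1}\pi_1&=0,\\
U_{2k-1}U_{2k}\pi_j&=q\pi_j\quad(k\leq N-1),&\qquad U_{2k+1}U_{2k}\pi_j&=q\pi_j\quad(k\leq N-1-j).
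\end{aligned}
\end{equation}
Fix a real vector $\eta\in V_1$ which is orthogonal to $v$ and has no zero component. We claim that
\begin{equation}\label{eq:Phi}
\Phi(\pi_0)=\prod_{i=1}^Ly_i^{\lfloor i/2\rfloor}\;v^{\otimes N},\qquad
\Phi(\pi_1)=\prod_{i=1}^Ly_i^{\lfloor i/2\rfloor}\;v^{\otimes(N-1)}\otimes\eta
\end{equation}
satisfy \eqref{eq:Garnir}, so that they extend to linear maps on $W_0$ and $W_1$ with $U_i\Phi=\sqrt q\,\Phi e_i$.

Each relation involves at most four consecutive steps. After removing a symmetric monomial, it is enough to study $[\alpha,\beta]=y_2y_3y_4^2\,\alpha\otimes\beta$ for $\alpha,\beta\in V_1$. Directly from \eqref{eq:U},
\begin{equation}
U_1[\alpha,\beta]=\braket{v}{\alpha}[v,\beta],\qquad U_3[\alpha,\beta]=\braket{v}{\beta}[\alpha,v].
\end{equation}
The prefactor of $[\alpha,\beta]$ is symmetric in $y_2,y_3$, so $U_2$ acts on it as $(q-y)P_2+y^{P_2}J_2$ with $y=y_3/y_2$. This vanishes unless $x_1=x_3=b$. For non-invertible $b$ it sends the middle label $\ket\rho$ to $q\ket\rho+y(\ket{v^b}-\ket\rho)$. For $b=1$ it multiplies by $Q=q/v_b^2$. Therefore
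\begin{equation}
U_2[\alpha,\beta]=q\,y_2y_3y_4^2\sum_b\frac{\alpha_b\beta_b}{v_b^2}\ket{\rho\,b\,\rho\,b\,\rho}+y_3^2y_4^2\,Y,
\end{equation}
where $Y$ is a constant vector supported on $x_2\neq\rho$. Both $U_1$ and $U_3$ annihilate the last term, and on the first term they act as $J_1$ and $J_3$. Writing $(\alpha*\beta)_b=\alpha_b\beta_b/v_b$, we obtain
\begin{equation}\label{eq:star}
U_1U_2[\alpha,\beta]=q\,[v,\alpha*\beta],\qquad U_3U_2[\alpha,\beta]=q\,[\alpha*\beta,v].
\end{equation}
Since $v$ is the unit for $*$, all of \eqref{eq:Garnir} follows.

\paragraph{Energies.} Every link pattern is obtained, by a product of $e_2,\dots,e_{L-2}$, from a pattern made of adjacent cups and at most one adjacent pair of defects. By \eqref{eq:star}, the image of such a starting pattern has the form \eqref{eq:Phi}, with $\eta$ in the position of the defects. Hence every $F$ in the image of $\Phi$ is independent of $y_1$ and proportional to $y_L^N$.

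At the point $y_1=\dots=y_L=1$, the definition \eqref{eq:U} gives
\begin{equation}
U_iF=h_iF+(q-1)(\partial_i-\partial_{i+1})F .
\end{equation}
In the sum over $i$ the derivatives telescope to $(\partial_1-\partial_L)F=-NF$. Let $\phi$ be the value of $\Phi$ at this point. Then
\begin{equation}\label{eq:intertwine}
H\phi=\phi\,\big(\sqrt q\,H_{\rm TL}-(q-1)N\big).
\end{equation}

\paragraph{Gluing.} We next show that $\phi$ is injective, which proves (i), and that the spaces $K_N=\phi(W_0)\subset V_N$ have the following properties.
\begin{enumerate}
\item[(a)] $K_N$ is invariant under $H$, and $K_1=\mathbb Cv$.
\item[(b)] $K_a\otimes K_b\subset K_{a+b}$.
\item[(c)] Contracting the first or the last $2a$ steps of a vector of $K_{a+b}$ with a vector of $K_a$ gives a vector of $K_b$.
\end{enumerate}
Property (a) follows from \eqref{eq:intertwine}. Property (b) holds because the generator \eqref{eq:Phi} factorises, up to a monomial which is symmetric in the last $2b$ variables.

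For (c), take $F\in\Phi(W_0)$ on $L$ steps and $B\in\Phi(W_0)$ on $2a$ steps. Let $(B|F)$ be the contraction of $B(1/y_1,\dots,1/y_{2a})$ with the first $2a$ steps of $F$. We claim that it is independent of $y_1,\dots,y_{2a}$, and equals $(y_{2a+1}\cdots y_L)^a$ times an element of $\Phi(W_0)$ on the remaining steps.

First let $B$ be the generator. Since $e_1$ creates a cup, $U_1F=y_2\,v\otimes(y_3\cdots y_L)F'$, with $F'$ in the image of $\Phi$ on $L-2$ steps. At $y_2=qy_1$ we have $1/f=0$, and so $U_1F=qJ_1\sigma_1F$. Comparing the two expressions, and using that $F$ is independent of $y_1$, shows that the contraction of $F$ with $v$ is $y_2y_3\cdots y_L\,F'$. Repeating this $a$ times proves the claim for the generator.

Now suppose that the claim holds for some $B$ and all $F$, and let $i<2a$. Symmetry and unitarity of $\check R_i$ give $(s_iB|F)=\sigma_i(B|s_iF)$. Insert $s_i=1+fU_i$, and note that inverting the variables has the same effect on $f$ as $\sigma_i$. This yields
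\begin{equation}\label{eq:adjoint}
(U_iB|F)=(B|U_iF),
\end{equation}
so the claim holds for $U_iB$, and by induction for all $B$. Setting all $y_i=1$ gives (c) on the left. It also holds on the right, because $K_N$ is reflection invariant. Indeed, reflecting the chain, sending $y_i\to1/y_{L+1-i}$ and multiplying by $(y_1\cdots y_L)^N$ fixes $\Phi(\pi_0)$ and exchanges $U_i$ with $U_{L-i}$.

For $a=N$ the same argument applies to $W_1$ as well, the last contraction being with $\eta$. It shows that $(B|F)$ is a constant non-zero bilinear form on $W_j$, which is invariant by \eqref{eq:adjoint}. Since $W_j$ is irreducible, this form is non-degenerate. At $y_i=1$ it is the ordinary scalar product of the images, so $\phi$ is injective.

\section{Remaining states}

The space $K_N$ is only a small part of $V_N$. We now prove that
\begin{equation}\label{eq:rest}
H\geq E_1\quad\text{on the orthogonal complement of }K_N .
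\end{equation}
In this section $C$ denotes constants which may depend on $n$ and $L$, but not on $t$.

Expand $e^{-tH}$ in its Dyson series. A term is a finite set of events in the rectangle $[0,L]\times[0,t]$, each carrying an operator $J_i$ or $(q-1)P_i$. Its matrix elements are sums over labellings $x_i(\tau)$ with non-negative weights. Draw a vertical line at each even site. Every event at an even site \emph{cuts} that line, and every $J$-event at an odd site $i$ is a horizontal \emph{bridge} between the lines $i\pm1$. \emph{Dual paths} run along the odd sites, are blocked by bridges, and may pass through cuts. Every event at site $i$ forces $x_{i-1}=x_{i+1}$, and only $J_i$ changes $x_i$. The label is therefore constant along paths of uncut segments and bridges, and also along dual paths.

For $m=1$ or $m=N$, let $Z_m(t)$ be the operator on $V_m$ obtained by contracting the last $L-2m$ steps of $e^{-tH}$ with $v^{\otimes(N-m)}$ on both sides. Thus $Z_N(t)=e^{-tH}$. We call the parts $[0,2m]$ of the top and bottom edges the openings. The rest of the boundary consists of a left wall and a right wall. A \emph{crossing} is a path of uncut segments and bridges from one wall to the other. Let $Z^0_m(t)$ be the contribution of the configurations without a crossing. By planar duality, each of these contains a dual path between the two openings.

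\paragraph{Configurations with a crossing.} We claim that
\begin{equation}\label{eq:range}
\text{the range of }Z_m(t)-Z_m^0(t)\text{ lies in }K_m .
\end{equation}
Let $\Gamma$ be the lowest crossing, and let $D$ be the region between $\Gamma$ and the top opening. Whether a given crossing is the lowest depends only on the events on and below it, so the events in $D$ are summed without restriction. All labels on $\Gamma$ equal $\rho$, and each of its bridges carries $J_i=\ket v\!\bra v$. The contribution of $\Gamma$ thus factorises as $\ket\chi\!\bra{\chi'}$, where $\chi\in V_m$ is the sum over the events in $D$.

A horizontal slice of $D$ is a union of intervals of even length with the label $\rho$ at both ends. Each interval evolves with its own Hamiltonian \eqref{eq:H}. The intervals change only at the bridges of $\Gamma$ and at the top and bottom edges. There, intervals of length two are created or removed in the state $v$, and intervals are joined or split at a label $\rho$. Hence $\chi$ is the value of a tensor network whose leaves are copies of $v$, whose edges are operators $e^{-\tau H}$, and whose vertices are joining maps or their transposes.

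This network is a tree, because $D$ is simply connected. Root it at the top opening and evaluate it inwards from the leaves. By (a), (b) and (c), every step produces a vector in some $K_a$. Therefore $\chi\in K_m$, and integrating over $\Gamma$ proves \eqref{eq:range}.

\paragraph{Configurations without a crossing.} For $m=1$ the dual path forces $x_1(0)=x_1(t)$, so $Z_1^0(t)$ is diagonal with non-negative entries. Since $\eta$ is orthogonal to $K_1$, equation \eqref{eq:range} gives
\begin{equation}\label{eq:Z1}
\sum_b\eta_b^2\,Z_1^0(t)_{bb}=\bra\eta Z_1(t)\ket\eta\leq Ce^{-tE_1}.
\end{equation}
The inequality follows from \eqref{eq:intertwine}, because $\eta\otimes v^{\otimes(N-1)}\in\phi(W_1)$. As no $\eta_b$ vanishes, $\tr Z_1^0(t)\leq Ce^{-tE_1}$. We now show in two steps that
\begin{equation}\label{eq:compare}
\sum_{x,x'}Z_N^0(t)_{x'x}\leq C\,\tr Z_1^0(t+2).
\end{equation}

First, fix the events, and fix which pieces of the world lines carry invertible labels. All allowed labellings then have the same weight. The remaining constraints only equate the group elements $g$ of various pieces, and set $g=1$ on the walls. So $g$ may be chosen freely on each equivalence class which avoids the walls. At most $2L$ classes meet the top or bottom edge. At the cost of a factor $n^{2L}$, we may therefore assume that $x$ and $x'$ contain only the labels $1$ and $\rho$.

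Second, choose a dual path from a site $i$ at the bottom to a site $i'$ at the top, and let $b$ be its label. Attach a block of duration one below the rectangle, as follows. Start from $\ket{\rho\,b\,\rho\,b\cdots\rho}$, which has positive weight in $\ket{\rho\,b\,\rho}\otimes v^{\otimes(N-1)}$. Apply $J_2,J_4,\dots,J_{L-2}$ without changing the labels. Then reach $x$ by $J$-flips $1\leftrightarrow\rho$ at sites other than $i$, first removing and then inserting labels $1$. The dual path now extends down site $i$ and through the new cuts to site $1$. Attach a similar block at the top. The result is a configuration counted by $Z_1^0(t+2)_{bb}$. The two blocks have a positive weight independent of $t$, and the construction is injective for fixed $x,x',i,i'$. This proves \eqref{eq:compare}.

Finally, let $\psi$ be a normalised eigenvector orthogonal to $K_N$, with energy $E$. Equations \eqref{eq:range}--\eqref{eq:compare} give
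\begin{equation}
e^{-tE}=\bra\psi Z_N^0(t)\ket\psi\leq Ce^{-tE_1}.
\end{equation}
Letting $t\to\infty$ proves \eqref{eq:rest}.

The argument also bounds the energy of a domain wall. If $x_L$ is changed to $g\rho$ with $g\neq1$, then crossings are impossible, and every other configuration has at most as many labellings as before. The lowest energy is then at least $E_1$.

\section{Energy gap}

To complete (ii) and (iii) we need two facts about $H_{\rm TL}$: that $\epsilon_1-\epsilon_0$ is uniformly positive, and that the second eigenvalue on $W_0$ is at least $\epsilon_1$. Both follow by standard arguments from the loop representation \cite{AN,ADW}.

Expand $e^{-tH_{\rm TL}}$, with $e_i$ drawn as a cut for even $i$ and a bridge for odd $i$. This gives the self-dual quantum random-cluster model with cluster weight $\delta^2$. The side walls are wired, and link patterns act as boundary conditions on the top and bottom edges. The measure has the domain Markov property and is monotone in the boundary conditions. For $\delta^2>4$, it is proved in Sec.~1.3 of \cite{DLM} that under the free infinite-volume measure a point is connected to distance $r\geq1$ with probability at most $e^{-\mu r}$, where $\mu>0$ depends only on $\delta$. By duality, dual paths decay exponentially under the wired measure. We decrease $\mu$ if necessary so that it bounds their decay rate in the time direction.

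\paragraph{Positivity.} The pattern $\pi_0$ is the wired boundary condition. With the usual loop-counting forms on $W_0$ and $W_1$, the ratio
\begin{equation}
\delta\,\frac{\bra{\pi_1}e^{-tH_{\rm TL}}\ket{\pi_1}}{\bra{\pi_0}e^{-tH_{\rm TL}}\ket{\pi_0}}
\end{equation}
is the probability, in the wired rectangle, that a dual path joins $(L-1,0)$ to $(L-1,t)$. By the Perron--Frobenius theorem it decays at the rate $\epsilon_1-\epsilon_0$. By monotonicity it is at most the corresponding probability in the wired infinite-volume measure. Hence $\epsilon_1-\epsilon_0\geq\mu$ for all $L$, which gives (iii) with $\kappa=\sqrt q\,\mu$.

\paragraph{Ordering of levels.} The smallest boundary condition is the free pattern $\pi_{\rm f}$, in which one arc encloses $N-1$ adjacent cups. Put $\pi_{\rm f}$ at the top and any $\pi\in W_0$ at the bottom. Let $p_\pi$ be the law of the pattern $\alpha$ which the configuration and $\pi$ induce on the top edge. It is proportional to the coefficient of $\alpha$ in $e^{-tH_{\rm TL}}\pi$, multiplied by the fixed positive number $\braket{\pi_{\rm f}}{\alpha}$.

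Couple the measures for $\pi$ and $\pi_{\rm f}$ monotonically, exploring from the bottom, so that they agree above the lowest crossing of the smaller configuration. If that crossing exists, both induce the same $\alpha$. The probability that it does not exist is a ratio of a $W_1$ amplitude to a $W_0$ amplitude, and so
\begin{equation}
\|p_\pi-p_{\pi_{\rm f}}\|=O\big(e^{-t(\epsilon_1-\epsilon_0)}\big).
\end{equation}
Thus $e^{-t(H_{\rm TL}-\epsilon_0)}$ on $W_0$ differs from a rank-one operator by a term of this order, and the second eigenvalue on $W_0$ is at least $\epsilon_1$. Together with (i) and \eqref{eq:rest}, this proves (ii).

\paragraph{Entanglement.} The area law for gapped chains \cite{Hastings} now bounds the entanglement entropy of the ground state uniformly in $L$. To apply it, pass to the unconstrained tensor product, set $h_i=0$ on forbidden triples, and add an energy penalty for each forbidden pair. The labels in such pairs are frozen. Replacing $g$ by $g\rho$ in them maps a sector with $k$ forbidden pairs isometrically into $V_N$, and changes the expectation of $H$ by $O(k)$. A large penalty, independent of $L$, therefore preserves the ground state and a uniform gap.

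\paragraph{Large volume limit.} Equation \eqref{eq:Ej} lets us import known XXZ results, with anisotropy $\cosh\lambda$ and $q=e^{2\lambda}$. The energy density \cite{YY} does not depend on the boundary conditions, and is
\begin{equation}\label{eq:density}
\lim_{L\to\infty}\frac{E_0}{L}=-(q-1)\Big(1+2\sum_{k\geq1}\frac1{q^k+1}\Big).
\end{equation}
The Bethe ansatz value of the XXZ gap \cite{XXZgap} gives
\begin{equation}\label{eq:gap}
\lim_{L\to\infty}(E_1-E_0)=(q-1)\prod_{k\geq1}\Big(\frac{1-q^{-k/2}}{1+q^{-k/2}}\Big)^2 .
\end{equation}
The Bethe ansatz is needed only for these limiting values, and not for the main result. The approach to the limit is governed by the XXZ correlation length \cite{JKM}, which for moderate $q$ is $\xi\simeq\frac18e^{\pi^2/\ln q}$.

For model 2 we have $q=1+\sqrt3$ and $\delta^2=(5+3\sqrt3)/2\approx5.10$. The formulas give
\begin{equation}
E_0/L\to-3.3283,\qquad E_1-E_0\to2.35\times10^{-3},\qquad\xi\approx2.3\times10^3 .
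\end{equation}
The chains simulated in \cite{CdL} are almost forty times shorter than $\xi$, so they can be expected to look critical. For $G=\mathbb Z_5$ we have $q=2+2\sqrt2$, a gap of $0.116$ and $\xi\approx66$.

\section{Conclusions \& Outlook}

We extended the second integrable Haagerup chain of \cite{CdL} to all Haagerup--Izumi fusion rings, and identified its ground state energy and gap with those of a massive XXZ chain at every even length. If the low-energy physics were that of a CFT, the gap would close and the entropy would grow logarithmically for our boundary conditions too. Neither happens. The lowest levels of model 2 are instead those of a self-dual Potts chain with about $5.10$ states, which sits at a weakly first-order transition.

Our results on the gap concern fixed boundary labels. For the periodic chain we obtain the energy density \eqref{eq:density}, but not the finite-size spectrum. We have also not classified all infinite-volume ground states, so the proof does not exclude a further gapless phase coexisting with the gapped one at exactly the same energy density. We see no indication of such a phase. Extending the map $\Phi$ to the annular TL algebra would be a natural way to settle the point.

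The embedding of the TL modules used only the Yang--Baxter equation, unitarity and the four-step identity \eqref{eq:star}. This identity is easy to test for other $R$-matrices, and it may reveal hidden XXZ spectra in further anyonic chains produced by the boost operator method \cite{review}.

\end{document}
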